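\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[top=35mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Rp}{\RR^n_{\geq 0}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Borel-fixed bodies and their realization]
{Borel-fixed bodies and their realization as generic infinitesimal Newton--Okounkov bodies}
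\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulger and Lozovanu proved that the generic infinitesimal Newton--Okounkov body of a divisor at a very general point is Borel-fixed. We prove the converse. Every Borel-fixed rational polytope is such a body, and the Borel-fixed convex bodies are precisely the limits of the bodies of ample divisors on smooth varieties. We give the corresponding result at arbitrary points. As a consequence we determine all rational values which the successive minima and the volume of a divisor can take simultaneously.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A big divisor $L$ on a projective variety of dimension $n$ has many Newton--Okounkov bodies in $\RR^n$, one for each admissible flag of subvarieties, \cite{LM,KK}. There is also one which involves no choice. Blow up a very general point, and take a very general linear flag in the exceptional divisor. This gives the \emph{generic infinitesimal} body of Lazarsfeld and Musta\c{t}\u{a} \cite[Section 5.2]{LM}, which we denote by $\Delta(L)$.

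In the theory of local positivity, infinitesimal bodies record Seshadri constants and the separation of jets, \cite{KL-jet}. They are hard to compute, and already products of curves require substantial work, \cite{FL-curves,Lu}. In convex geometry one asks which bodies occur. When the flag may be chosen freely, toric varieties give all rational polytopes with a smooth vertex, by a flag of invariant subvarieties, \cite[Section 6.1]{LM}, and surfaces are treated in \cite{KLM}. For $\Delta(L)$ there is no flag to choose, and there are real restrictions. Fulger and Lozovanu \cite{FL} showed that $\Delta(L)$ is \emph{Borel-fixed}, a convex analog of the main property of generic initial ideals. In suitable coordinates this says that a point stays in the body when a coordinate is decreased, or when part of a coordinate is transferred to an earlier one.

To our knowledge it has not been known whether there are further restrictions. We show that for rational polytopes, and for arbitrary bodies up to approximation, there are none. The results concern:
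\begin{itemize}
\item[1.] Very general points: the bodies which occur,
\item[2.] Arbitrary points: a larger class of bodies,
\item[3.] Successive minima: all their relations with the volume,
\item[4.] Volume functions: their possible shapes, and a gap for smooth surfaces.
\end{itemize}

\medskip
\noindent{\bf 1. Very general points.} The main result is the following.

\medskip
\noindent{\bf Theorem \ref{thm:general}} (short form).
{\em A rational polytope of dimension $n$ is the body $\Delta(L)$ of a big $\QQ$-divisor on a smooth projective variety if and only if it is Borel-fixed. A convex body is a limit of bodies $\Delta(L)$ of ample $\QQ$-divisors on smooth projective varieties if and only if it is Borel-fixed.}

\medskip
The construction is simple. The monomials with exponents in a Borel-fixed body span a space of polynomials which is preserved by translations and by triangular substitutions. On the toric variety of such a polytope, these automorphisms move a torus-fixed point with its coordinate flag to a general point with a general flag. So the generic body may be read off at the most special point.

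Limits cannot be avoided in the second statement. Only countably many convex bodies come from $\QQ$-divisors on smooth varieties, \cite{KLM}. We do not determine which irrational or non-polyhedral bodies are among these. If graded linear series are allowed, every Borel-fixed body occurs exactly.

\medskip
\noindent{\bf 2. Arbitrary points.} Fix any smooth point $x$, and let only the flag be very general. This gives a body $\Delta_x(L)$, whose slices are Borel-fixed by \cite{FL}. Theorem \ref{thm:special} shows that for ample divisors this, together with containing the origin, is the only restriction up to approximation.

\medskip
\noindent{\bf 3. Successive minima.} Ambro and Ito \cite{AI} attach to $L$ numbers $\epsilon_1\geq\cdots\geq\epsilon_n$, running from the maximal order of vanishing at a very general point down to the Seshadri constant. They prove an analog of Minkowski's second theorem. We show in Theorem \ref{thm:minima} that positive rational numbers $\epsilon_1\geq\cdots\geq\epsilon_n$ and $v$ are the successive minima and the volume of some $\QQ$-divisor precisely when
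\[ \epsilon_1\cdots\epsilon_n\ \leq\ v\ \leq\ n!\,\vol\{y\in\Rp \mid y_i+\cdots+y_n\leq\epsilon_i \text{ for all } i\}. \]
The necessity of the two bounds goes back to \cite{AI,FL}, and cases of equality are found in \cite{FL}. Our contribution is that they are sufficient.

\medskip
\noindent{\bf 4. Volume functions.} Let $\pi$ be the blow-up of a point, with exceptional divisor $E$. We describe, up to uniform approximation, all functions $t\mapsto\vol(\pi^*L-tE)$ with $L$ ample. We also exhibit Borel-fixed triangles which do not come from an ample divisor on a smooth surface. So ``big'' cannot be replaced by ``ample'' in the first statement of the theorem above.

\medskip
The article has three parts and an appendix.

\noindent{\bf Part 1.} Section \ref{sec:bodies} contains the convex geometry we need.

\noindent{\bf Part 2.} Section \ref{sec:generic} recalls the generic bodies. Section \ref{sec:monomial} computes them for the linear series attached to a Borel-fixed body, and Section \ref{sec:class} proves the classification.

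\noindent{\bf Part 3.} Section \ref{sec:minima} treats successive minima, and Section \ref{sec:volume} volume functions.

\noindent{\bf Appendix.} Appendix \ref{app} proves that generic bodies are Borel-fixed, by an argument valid in every characteristic.

\medskip
Varieties are irreducible, of dimension $n$, over an uncountable algebraically closed field $k$. In Part 3 we take $k=\CC$. All $\QQ$-divisors are $\QQ$-Cartier. A \emph{convex body} is a compact convex subset of $\Rp$ with nonempty interior. Limits of bodies are taken in the Hausdorff metric.

\part{Convex geometry}

\section{Borel-fixed bodies}\label{sec:bodies}

We define two classes of convex bodies by invariance under finitely many linear maps. We then determine the volumes of Borel-fixed polytopes with given widths, and approximate bodies by rational polytopes.

\subsection{Moves and the strongly stable order}
Let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$, and put $e_0=0$. For $0\leq i<j\leq n$ define the \emph{move}
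\[ \tau_{ij}:\RR^n\to\RR^n,\qquad \tau_{ij}(y)=y+y_j(e_i-e_j). \]
It adds the $j$'th coordinate to the $i$'th and replaces it by zero. When $i=0$ it only replaces it by zero.

\begin{definition}
A compact convex set $K\subseteq\Rp$ is
\begin{itemize}
\item \emph{shifted} if $\tau_{ij}(K)\subseteq K$ for $1\leq i<j\leq n$,
\item \emph{Borel-fixed} if $\tau_{ij}(K)\subseteq K$ for $0\leq i<j\leq n$,
\item \emph{cornered} if it contains a neighborhood of $0$ in $\Rp$.
\end{itemize}
\end{definition}

Borel-fixed convex sets were introduced in \cite{FL}. The first two properties pass to limits. By convexity, $\tau_{ij}(K)\subseteq K$ implies
\begin{equation}\label{eq:partial}
y+s(e_i-e_j)\in K\qquad\text{for } y\in K \text{ and } 0\leq s\leq y_j.
\end{equation}

Let $T_i(y)=y_i+\cdots+y_n$, and write $|y|$ for $T_1(y)$. Order $\Rp$ by $y'\leq_{st}y$ if $T_i(y')\leq T_i(y)$ for all $i$. On exponents of monomials this is the description of the strongly stable order by partial sums, \cite[Section 3]{Fl}, with the variables in reverse order. The following is the continuous form of the correspondence given there between strongly stable ideals and poset ideals.

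\begin{lemma}\label{lem:ideal}
A compact convex set $K\subseteq\Rp$ is Borel-fixed if and only if it is a poset ideal for $\leq_{st}$.
\end{lemma}

\begin{proof}
Since $\tau_{ij}(y)\leq_{st}y$, a poset ideal is Borel-fixed. Conversely let $K$ be Borel-fixed, $y\in K$ and $y'\leq_{st}y$. For $1\leq j\leq n+1$ let $y^j$ be the vector with partial sums
\[ T_1(y),\ldots,T_{j-1}(y),\,T_j(y'),\ldots,T_n(y'). \]
This sequence is weakly decreasing and nonnegative, so $y^j\in\Rp$. We have $y^j=y^{j+1}+s(e_{j-1}-e_j)$ with $s=T_j(y)-T_j(y')\geq0$. Starting from $y^{n+1}=y$ and using \eqref{eq:partial} repeatedly, we get $y'=y^1\in K$.
\end{proof}

Let $h(y)=\sum_i iy_i$. For $y\in\Rp$ and any move $\tau$, either $\tau(y)=y$ or $h(\tau(y))<h(y)$. A composition of moves sends each $e_j$ to some $e_i$ with $0\leq i\leq j$. So the moves generate a finite monoid $M$, and no element of $M$ increases $\ell^1$-distances.

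\begin{example}\label{ex:facet}
Let $Q\subseteq\Rp$ be a rational polytope of dimension $n-1$ in the hyperplane $h=1$. Then $\conv(M\cdot Q)$ is a Borel-fixed rational polytope with $Q$ as a facet. Every rational polytope of dimension $n-1$ is affinely equivalent to such a $Q$. A Borel-fixed body which is not a polytope, for $n\geq2$, is given by $\sum_iT_i(y)^2\leq1$.
\end{example}

\subsection{Widths and volumes}
The \emph{widths} of a Borel-fixed body $K$ are $w_i=\max_KT_i$. They satisfy $w_1\geq\cdots\geq w_n>0$. For any such sequence $w$ let
\[ \Sigma(w)=\Big\{y\in\Rp\ \Big|\ \sum_i y_i/w_i\leq1\Big\},\qquad
\square(w)=\{y\in\Rp\mid T_i(y)\leq w_i\text{ for all } i\}. \]
Both are Borel-fixed, with widths $w$. If $y\in K$ has $T_i(y)=w_i$, then $w_ie_i\leq_{st}y$, so $w_ie_i\in K$. This gives the bounds of \cite{FL}:
\begin{equation}\label{eq:sandwich}
\Sigma(w)\subseteq K\subseteq\square(w).
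\end{equation}
In particular a Borel-fixed body is cornered.

\begin{remark}
The polytope $\square(w)$ is used in \cite{AI}. It is the polytope of Pitman and Stanley \cite{PS}, who express its volume as a sum over parking functions. For $n=2$ we have $2\vol\square(w)=2w_1w_2-w_2^2$.
\end{remark}

\begin{proposition}\label{pro:volumes}
Let $w_1\geq\cdots\geq w_n>0$, and suppose
\begin{equation}\label{eq:range}
w_1\cdots w_n\leq v\leq n!\vol\square(w).
\end{equation}
Then there is a Borel-fixed body $K$ with widths $w$ and $n!\vol K=v$. If $w$ and $v$ are rational, $K$ may be taken to be a rational polytope.
\end{proposition}

\begin{proof}
Any Borel-fixed body between $\Sigma(w)$ and $\square(w)$ has widths $w$. The Minkowski sums $(1-s)\Sigma(w)+s\square(w)$ for $0\leq s\leq1$ are such bodies, and their volume is continuous in $s$. This proves the first claim.

Now let $w$ and $v$ be rational. List the images under $M$ of the vertices of $\square(w)$ as $p_1,\ldots,p_N$, with $h(p_1)\leq\cdots\leq h(p_N)$. For $0\leq s\leq1$ put
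\[ P_l(s)=\conv\big(\Sigma(w)\cup\{p_1,\ldots,p_{l-1},sp_l\}\big). \]
A move either fixes $p_a$, or sends it to some $p_b$ with $b<a$. So it either fixes $sp_l$, or sends it to a point $sp_b$ with $b<l$, which lies on the segment from $0$ to $p_b$. Hence $P_l(s)$ is Borel-fixed. These polytopes form a path from $P_1(0)=\Sigma(w)$ to $P_N(1)=\square(w)$, as $P_l(1)=P_{l+1}(0)$.

The polytope $P_l(s)$ is obtained from $P_l(0)$ by attaching pyramids with apex $sp_l$ over the facets visible from this point. So its volume is a continuous piecewise linear function of $s$, with rational coefficients and rational break points. The value $v/n!$ is therefore attained for some $l$ and some rational $s$.
\end{proof}

\subsection{Approximation by rational polytopes}

\begin{lemma}\label{lem:rational}
\leavevmode
\begin{itemize}
\item[a.] A Borel-fixed body is a limit of Borel-fixed cornered rational polytopes.
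\item[b.] A shifted body containing $0$ is a limit of shifted cornered rational polytopes.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be the body, and let $M'\subseteq M$ be generated by the moves which define its class. For rational $\delta>0$ choose a finite set $S\subseteq\Rp$ of rational points, containing $0,\delta e_1,\ldots,\delta e_n$, at Hausdorff distance at most $\delta$ from $K$ for the $\ell^1$-norm. The polytope $\conv(M'\cdot S)$ is rational, cornered and stable under $M'$. It is still within $\delta$ of $K$, since $K$ is convex and stable under $M'$, and $M'$ does not increase distances.
\end{proof}

\part{Realization}

\section{Generic infinitesimal bodies}\label{sec:generic}

We recall the generic bodies, in coordinates where they are described by exponents in Taylor expansions.

\subsection{Value sets}
Order $\ZZ^n$ by $\alpha\prec\beta$ if
\[ (|\alpha|,\alpha_n,\alpha_{n-1},\ldots,\alpha_2)<(|\beta|,\beta_n,\beta_{n-1},\ldots,\beta_2) \]
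lexicographically. This total order is compatible with addition, and
\begin{equation}\label{eq:order}
0=e_0\prec e_1\prec\cdots\prec e_n.
\end{equation}

Let $X$ be a projective variety, $x$ a smooth point, and $z=(z_1,\ldots,z_n)$ local parameters at $x$. A nonzero section $f$ of a line bundle has, in a local trivialization, an expansion $\sum c_\alpha z^\alpha$. Let $\nu_z(f)$ be the least $\alpha$ with $c_\alpha\neq0$. It is determined by the form of lowest degree in the expansion. So it does not depend on the trivialization, and it depends on $z$ only through the induced basis of the cotangent space at $x$.

For a space $W$ of sections, the \emph{value set} $\nu_z(W\setminus\{0\})$ has $\dim W$ elements. For fixed $x$ it is constant on a dense open set of bases, and we call this constant value $A_x(W)$. In turn $A_x(W)$ is constant on a dense open set of points, and we call this value $A(W)$. These facts and the next one are proved in Appendix \ref{app}.

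\begin{proposition}\label{pro:stable}
The set $A_x(W)$ is stable under $\tau_{ij}$ for $1\leq i<j\leq n$. The set $A(W)$ is stable under $\tau_{ij}$ for $0\leq i<j\leq n$.
\end{proposition}

\subsection{The bodies}

\begin{definition}
Let $L$ be a Cartier divisor on $X$, and let $W_m\subseteq H^0(X,mL)$ be a graded linear series. Its \emph{generic infinitesimal bodies}, at $x$ and at a very general point, are
\[ \Delta_x(W_\bullet)=\overline{\conv}\bigcup_{m\geq1}\tfrac1mA_x(W_m),\qquad
\Delta(W_\bullet)=\overline{\conv}\bigcup_{m\geq1}\tfrac1mA(W_m). \]
For the complete series we write $\Delta_x(L)$ and $\Delta(L)$.
\end{definition}

Since $k$ is uncountable, one very general choice of $z$, respectively of $x$ and $z$, computes all the value sets at once. Let $E$ be the exceptional divisor over $x$, with homogeneous coordinates $z_1,\ldots,z_n$. The unimodular map $y\mapsto(|y|,y_n,\ldots,y_2)$ takes the sets above to the Newton--Okounkov bodies of \cite{LM} for the flag
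\[ E\supset\{z_n=0\}\supset\cdots\supset\{z_n=\cdots=z_2=0\}. \]
So they are the straightened bodies of \cite{FL}, up to the numbering of coordinates. By \cite{LM} they are compact, and for big $L$ they have volume $\vol(L)/n!$. They are homogeneous in $L$, and are thereby defined for big $\QQ$-divisors.

\begin{corollary}\label{cor:necessary}
The set $\Delta_x(W_\bullet)$ is shifted, and $\Delta(W_\bullet)$ is Borel-fixed. If $L$ is ample, $\Delta_x(L)$ is cornered.
\end{corollary}

\begin{proof}
The moves are linear, so the first statement follows from Proposition \ref{pro:stable}. If $mL$ is very ample, its sections generate $1$-jets at $x$. Then its value set contains $0,e_1,\ldots,e_n$.
\end{proof}

For divisors on complex varieties the first statement is the theorem of Fulger and Lozovanu \cite{FL} quoted in the introduction.

\section{Monomial linear series}\label{sec:monomial}

We compute the generic value sets of the monomial series of a shifted body. For a rational polytope this series is complete on a toric variety. After a small change of the polytope the variety is smooth.

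\subsection{The coordinate flag is generic}
For a convex body $K$ let
\[ W_m(K)=\operatorname{span}\{z^\alpha\mid\alpha\in mK\cap\ZZ^n\}\subseteq k[z_1,\ldots,z_n]. \]
By convexity $W_m(K)W_l(K)\subseteq W_{m+l}(K)$. If $d$ is an integer with $|y|\leq d$ on $K$, this is a graded linear series for $\mathcal O(d)$ on $\PP^n$. Its value sets at points of $\Aff^n$ do not depend on the chosen compactification of $\Aff^n$.

\begin{proposition}\label{pro:key}
Let $K$ be a convex body.
\begin{itemize}
\item[a.] If $K$ is shifted, then $A_0(W_m(K))=mK\cap\ZZ^n$ for all $m\geq1$, and $\Delta_0(W_\bullet(K))=K$.
\item[b.] If $K$ is Borel-fixed, the same holds at every point of $\Aff^n$. In particular $\Delta(W_\bullet(K))=K$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $z_0=1$. The substitution $z_j\mapsto z_j+\lambda z_i$, where $i<j$, sends $z^\alpha$ to
\begin{equation}\label{eq:subst}
\sum_{s=0}^{\alpha_j}\binom{\alpha_j}{s}\lambda^sz^{\alpha+s(e_i-e_j)}.
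\end{equation}
By \eqref{eq:partial} it maps $W_m(K)$ onto itself whenever $\tau_{ij}(K)\subseteq K$.

a. The substitutions with $i\geq1$ generate all coordinate changes
\[ z'_j=z_j+\sum_{1\leq i<j}c_{ij}z_i. \]
So $W_m(K)$ is also spanned by the monomials $(z')^\alpha$ with $\alpha\in mK\cap\ZZ^n$. Its value set for $\nu_{z'}$ is therefore $mK\cap\ZZ^n$. Now make a second change
\[ z''_j=b_{jj}z'_j+\sum_{i>j}b_{ij}z'_i,\qquad b_{jj}\neq0. \]
By \eqref{eq:order}, $(z'')^\alpha$ is a nonzero multiple of $(z')^\alpha$ plus terms with exponents $\succ\alpha$. Hence $\nu_{z''}=\nu_{z'}$. The products of an invertible upper triangular matrix and a unipotent lower triangular matrix form a dense open subset of $GL_n$. So a general basis is of the form $z''$, and $A_0(W_m(K))=mK\cap\ZZ^n$. Finally, the rational points of $K$ are dense in $K$, since $K$ is convex with nonempty interior.

b. The substitutions with $i=0$ generate the translations. So $W_m(K)$ is spanned by the same monomials in coordinates centered at any point of $\Aff^n$, and part a applies there.
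\end{proof}

\begin{remark}
The use of the open Bruhat cell in part a is the standard argument that a Borel-fixed ideal is its own generic initial ideal, see \cite[Proposition 4.2.6]{HH}. Monomial series are used in \cite{LM} to realize convex bodies for a fixed coordinate flag.
\end{remark}

\subsection{Toric varieties}
We use \cite{CLS} for toric geometry. Let $P$ be a cornered rational polytope. It defines a normal projective toric variety $X_P$ and an ample $\QQ$-divisor $L_P$. The origin is a vertex of $P$ with tangent cone $\Rp$. The corresponding chart of $X_P$ is $\Aff^n$, the divisor $L_P$ is supported on its complement, and
\[ H^0(X_P,mL_P)=W_m(P) \]
for all sufficiently divisible $m$. Proposition \ref{pro:key} now gives the following.

\begin{corollary}\label{cor:toric}
Let $P$ be a cornered rational polytope. If $P$ is shifted, then $\Delta_0(L_P)=P$. If $P$ is Borel-fixed, then $\Delta(L_P)=P$.
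\end{corollary}

\begin{remark}
For Borel-fixed $P$ the translations of $\Aff^n$ extend to $X_P$. Toric varieties with such an action of the additive group are classified by Arzhantsev and Romaskevich \cite{AR}. That action alone does not give $\Delta(L_P)=P$. It exists for the unit square, which is not shifted.
\end{remark}

\subsection{Smooth polytopes}
Call a rational polytope \emph{smooth} if its normal fan is smooth. Then $X_P$ is smooth over every field.

\begin{proposition}\label{pro:smooth}
In both parts of Lemma \ref{lem:rational} the polytopes may be taken smooth.
\end{proposition}

\begin{proof}
It is enough to approximate a cornered rational polytope $P$ which is Borel-fixed, respectively shifted. The statement concerns only polytopes, so we may work over $\CC$.

Let $G$ be the connected algebraic group generated by the diagonal torus and by the substitutions $z_j\mapsto z_j+\lambda z_i$ for $0\leq i<j$, respectively $1\leq i<j$. By \eqref{eq:subst} it acts on the graded ring $\bigoplus_mW_m(P)$. So its action on $\Aff^n$ extends to $X_P$.

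We use functorial resolution of singularities, \cite[Chapter 3]{Ko}: a variety in characteristic zero has a resolution which is a composition of blow-ups with centers over the singular locus, and to which every action of an algebraic group lifts. Let $\varphi:Y\to X_P$ be such a resolution. Then $Y$ is a smooth projective toric variety with an action of $G$, and it contains $\Aff^n$ as a $G$-stable open set. A suitable positive combination of the pullbacks of the exceptional divisors of the blow-ups is an effective divisor $F$, supported on $Y\setminus\Aff^n$, with $-F$ relatively ample. So
\[ L_\delta=\varphi^*L_P-\delta F \]
is ample for small rational $\delta>0$.

As $G$ is connected, it preserves each component of $Y\setminus\Aff^n$, and hence it preserves $L_\delta$. In particular $L_\delta$ is torus-invariant. Let $P_\delta$ be its polytope. By ampleness the normal fan of $P_\delta$ is the fan of $Y$, so $P_\delta$ is smooth. The vertex belonging to the chart $\Aff^n$ is the origin, so $P_\delta$ is cornered.

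For sufficiently divisible $m$ the space $H^0(Y,mL_\delta)=W_m(P_\delta)$ is $G$-stable and spanned by monomials. The last term of \eqref{eq:subst} is $\lambda^{\alpha_j}z^{\tau_{ij}(\alpha)}$. So the relevant moves preserve the rational points of $P_\delta$, and therefore $P_\delta$ itself.

Finally, $P_\delta$ and $P$ are defined by inequalities with the same normals, the rays of the fan of $Y$. The constants for $P_\delta$ tend to those for $P$ as $\delta\to0$. Thus $P_\delta\subseteq P$, and every compact subset of the interior of $P$ lies in $P_\delta$ for small $\delta$. Hence $P_\delta\to P$.
\end{proof}

\section{The classification}\label{sec:class}

We now combine the restrictions of Section \ref{sec:generic} with the constructions of Section \ref{sec:monomial}.

\subsection{Very general points}

\begin{theorem}\label{thm:general}
For a convex body $K$ the following are equivalent.
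\begin{itemize}
\item[a.] $K$ is Borel-fixed.
\item[b.] $K=\Delta(W_\bullet)$ for a graded linear series on a projective variety.
\item[c.] $K$ is a limit of bodies $\Delta(L)$ of ample $\QQ$-divisors on smooth projective varieties.
\item[d.] $K$ is a limit of bodies $\Delta(L)$ of big $\QQ$-divisors on projective varieties.
\end{itemize}
If $K$ is a rational polytope, these are also equivalent to each of the following.
\begin{itemize}
\item[e.] $K=\Delta(L)$ for an ample $\QQ$-divisor on a normal projective toric variety.
\item[f.] $K=\Delta(L)$ for a big semiample $\QQ$-divisor on a smooth projective variety.
\end{itemize}
\end{theorem}

\begin{proof}
Each of b--f implies a, by Corollary \ref{cor:necessary} and because a limit of Borel-fixed sets is Borel-fixed.

Assume a. Then b holds on $\PP^n$ by Proposition \ref{pro:key}. By Proposition \ref{pro:smooth}, $K$ is a limit of smooth Borel-fixed polytopes $P$. For these $X_P$ is smooth, $L_P$ is ample, and $\Delta(L_P)=P$ by Corollary \ref{cor:toric}. This gives c and d.

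If $K$ is a rational polytope, it is cornered by \eqref{eq:sandwich}, and Corollary \ref{cor:toric} gives e. For f, pull $L_K$ back to a projective toric resolution of $X_K$. This changes neither the spaces of sections nor their expansions at a general point.
\end{proof}

So a closed condition on $\Delta(L)$ holds for all polarized manifolds if and only if it holds for all Borel-fixed bodies. In particular, an inequality between continuous invariants of $\Delta(L)$ holds for all big divisors once it holds for ample divisors on smooth toric varieties.

\begin{example}
By Example \ref{ex:facet}, every rational polytope of dimension $n-1$ is affinely equivalent to a facet of some $\Delta(L)$.
\end{example}

\subsection{Arbitrary points}

\begin{theorem}\label{thm:special}
Let $K$ be a convex body.
\begin{itemize}
\item[a.] $K=\Delta_x(W_\bullet)$ for some graded linear series and some smooth point $x$ if and only if $K$ is shifted.
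\item[b.] $K$ is a limit of bodies $\Delta_x(L)$ of ample $\QQ$-divisors on smooth projective varieties if and only if $K$ is shifted and contains $0$.
\item[c.] Let $K$ be a rational polytope. Then $K=\Delta_x(L)$ for an ample $\QQ$-divisor on a projective variety smooth at $x$ if and only if $K$ is shifted and cornered.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are necessary by Corollary \ref{cor:necessary}. They are sufficient by Proposition \ref{pro:key} in part a, by Proposition \ref{pro:smooth} and Corollary \ref{cor:toric} in part b, and by Corollary \ref{cor:toric} in part c.
\end{proof}

\part{Numerical consequences}

\section{Successive minima and volume}\label{sec:minima}

From now on $k=\CC$. There are two sequences of successive minima in the literature. We compare them, and then determine the possible values of each together with the volume.

\subsection{The two sequences}
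Let $L$ be big. Write $w_i(L)$ for the widths of $\Delta(L)$. By \cite{FL} these are the \emph{infinitesimal successive minima} of $L$ at a very general point.

For $t\geq0$ let $B_t(x)$ be the common zero locus of all sections of $mL$, for $m\geq1$, which vanish at $x$ to order greater than $mt$. The \emph{successive minima} of Ambro and Ito are
\[ \epsilon_i(L,x)=\inf\{t\geq0\mid\operatorname{codim}_xB_t(x)<i\},\qquad i=1,\ldots,n. \]
We use the following from \cite{AI}. These numbers are homogeneous in $L$, and take constant values $\epsilon_i(L)$ at very general points. For ample $L$, the last one is the Seshadri constant at a very general point. Moreover
\begin{equation}\label{eq:AI}
\epsilon_1(L)\cdots\epsilon_n(L)\leq\vol(L).
\end{equation}
The two sequences are compared in \cite{FL}. We prove the part of this comparison that we need, and compute both sequences in our examples.

\begin{lemma}\label{lem:compare}
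\leavevmode
\begin{itemize}
\item[a.] For every big $L$ we have $w_i(L)\leq\epsilon_i(L)$.
\item[b.] If $P$ is a Borel-fixed rational polytope of dimension $n$, then $w_i(L_P)=\epsilon_i(L_P)$.
\end{itemize}
\end{lemma}

\begin{proof}
a. Let $x$ be very general, and suppose $\epsilon_i(L)<t<w_i(L)$. Then $B_t(x)$ contains a subvariety $Z$ through $x$ of dimension $n-i+1$. Let $C$ be its tangent cone at $x$. Choose very general parameters $z$. The subspace $z_i=\cdots=z_n=0$ has dimension $i-1$, and meets $C$ only in $0$. The subspace $\Lambda$ given by $z_{i+1}=\cdots=z_n=0$ has dimension $i$, so it contains a nonzero vector $\xi\in C$. Thus $z_i(\xi)\neq0$.

Since $t<w_i(L)$, some $\alpha\in A(H^0(X,mL))$ has $a=T_i(\alpha)>mt$. Apply $\tau_{ij}$ for all $j>i$, and $\tau_{0j}$ for all $j<i$. By Proposition \ref{pro:stable} there is a section $f$ of $mL$ with $\nu_z(f)=ae_i$. Its order at $x$ is $a>mt$, so it vanishes on $Z$. Hence its form of lowest degree vanishes on $C$. But $z_i^a$ is the largest monomial of degree $a$ in $z_1,\ldots,z_i$ for $\prec$. So this form restricts on $\Lambda$ to a nonzero multiple of $z_i^a$, and does not vanish at $\xi$. This is a contradiction.

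b. Let $w_i=w_i(L_P)$, which is the $i$'th width of $P$. In coordinates centered at any $x\in\Aff^n$, the space $W_m(P)$ is spanned by the monomials with exponents in $mP$. Such a monomial of degree greater than $mw_i$ must involve one of $z_1,\ldots,z_{i-1}$. So $B_{w_i}(x)$ contains the subspace $z_1=\cdots=z_{i-1}=0$, and $\epsilon_i(L_P)\leq w_i$. Part a gives equality.
\end{proof}

\subsection{Their possible values}

\begin{theorem}\label{thm:minima}
For positive rational numbers $w_1\geq\cdots\geq w_n$ and $v$ the following are equivalent.
\begin{itemize}
\item[a.] $w_1\cdots w_n\leq v\leq n!\vol\square(w)$.
\item[b.] Some big $\QQ$-divisor $L$ has $\vol(L)=v$ and $w_i(L)=w_i$ for all $i$.
\item[c.] Some big $\QQ$-divisor $L$ has $\vol(L)=v$ and $\epsilon_i(L)=w_i$ for all $i$.
\end{itemize}
In b and c one may take $L$ ample on a normal toric variety. For positive real numbers $w_1\geq\cdots\geq w_n$ and $v$, condition a holds if and only if $(w,v)$ is a limit of the tuples of ample $\QQ$-divisors on smooth projective varieties, for either sequence of minima.
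\end{theorem}

\begin{proof}
For any big $L$, the widths and the volume satisfy a by \eqref{eq:sandwich}. The numbers $\epsilon_i(L)$ and the volume satisfy the lower bound by \eqref{eq:AI}. They satisfy the upper bound because $\Delta(L)\subseteq\square(\epsilon_1(L),\ldots,\epsilon_n(L))$ by Lemma \ref{lem:compare}a. These inequalities pass to limits.

Conversely assume a, and let $K$ be the body of Proposition \ref{pro:volumes}. In the rational case $K$ is a rational polytope, and $L_K$ satisfies both b and c, by Corollary \ref{cor:toric} and Lemma \ref{lem:compare}b. In the real case approximate $K$ by smooth Borel-fixed polytopes $P$, and apply the same two results to the divisors $L_P$. Widths and volume are continuous in $P$.
\end{proof}

\begin{corollary}
Let $n\geq2$. For ample $\QQ$-divisors on smooth projective varieties, consider the Seshadri constant $\epsilon=\epsilon_n(L)$, the maximal order of vanishing $\mu=\epsilon_1(L)$, and the degree $v=L^n$. The closure in $\RR^3_{>0}$ of the set of these triples is given by
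\[ \epsilon\leq\mu,\qquad \mu\epsilon^{n-1}\leq v\leq\mu^n-(\mu-\epsilon)^n. \]
\end{corollary}

\begin{proof}
Fix $w_1=\mu$ and $w_n=\epsilon$. The solutions of \eqref{eq:range} then form a compact connected set, and both bounds there increase with $w$. The least value of $v$ is attained for $w=(\mu,\epsilon,\ldots,\epsilon)$, and the largest for $w=(\mu,\ldots,\mu,\epsilon)$. These are the two bounds stated.
\end{proof}

\section{Volume functions}\label{sec:volume}

We show that at an arbitrary point, the volume function is restricted only by the Brunn--Minkowski inequality and the count of jets, up to approximation. We then look more closely at very general points of surfaces.

\subsection{Profiles}
Let $n\geq2$, let $K$ be a convex body containing $0$, and let $\mu=\max_K|y|$. Define its \emph{profile} $\rho:[0,\mu]\to\RR_{\geq0}$ by
\[ \frac{\rho(t)^{n-1}}{(n-1)!}=\vol_{n-1}\{(y_2,\ldots,y_n)\mid y\in K,\ |y|=t\}. \]
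Let $L$ be ample on a smooth projective variety, and let $\pi$ be the blow-up of $x$, with exceptional divisor $E$. For $0\leq t<\mu$, the part of $\Delta_x(L)$ where $|y|\geq t$ is a translate of the Newton--Okounkov body of $\pi^*L-tE$ for the same flag, \cite[Section 1]{KL-pos}. So the profile of $\Delta_x(L)$ satisfies
\begin{equation}\label{eq:V}
\vol(\pi^*L-tE)=n\int_t^\mu\rho(s)^{n-1}\,ds,\qquad0\leq t\leq\mu,
\end{equation}
and the volume is zero for $t\geq\mu$.

\begin{corollary}
The profile of $\Delta_x(L)$ is concave, and $\rho(t)\leq t$. Conversely let $\rho$ be any nonzero continuous concave function on $[0,\mu]$ with $0\leq\rho(t)\leq t$. Then the right side of \eqref{eq:V}, extended by zero, is a uniform limit of functions $\vol(\pi^*L-tE)$ of ample $\QQ$-divisors on smooth projective varieties.
\end{corollary}

\begin{proof}
Concavity is the Brunn--Minkowski inequality. The bound holds since the slice at $t$ lies in the simplex $y_2+\cdots+y_n\leq t$. For the converse let
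\begin{equation}\label{eq:Krho}
K=\{y\in\Rp\mid |y|\leq\mu,\ T_2(y)\leq\rho(|y|)\}.
\end{equation}
This is a convex body containing $0$, with profile $\rho$. It is shifted, since a move $\tau_{ij}$ with $i\geq1$ preserves $|y|$ and does not increase $T_2(y)$. Apply Theorem \ref{thm:special}b. When convex bodies converge to $K$, the volume of their symmetric difference with $K$ tends to zero, and this gives uniform convergence.
\end{proof}

\begin{example}\label{ex:plane}
Let $n=2$. Every shifted body containing $0$ is of the form \eqref{eq:Krho}. By Lemma \ref{lem:ideal} it is Borel-fixed if and only if $\rho(t')\geq\min(t',\rho(t))$ whenever $t'\leq t$. With $\epsilon=\max\rho$, this says that $\rho(t)=t$ on $[0,\epsilon]$, and that $\rho$ is weakly decreasing on $[\epsilon,\mu]$. By Theorem \ref{thm:general}, every rational piecewise linear concave function of this kind is the profile of a big semiample divisor at a very general point of a smooth surface.
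\end{example}

\subsection{A gap for smooth polarized surfaces}
The approximation in Theorem \ref{thm:general}c cannot be made exact, even for rational triangles. We use the inequality of Ein and Lazarsfeld \cite{EL}: an irreducible curve with multiplicity $m\geq1$ at a very general point of a smooth projective surface has self-intersection at least $m(m-1)$.

\begin{proposition}\label{pro:gap}
Let $L$ be an ample $\QQ$-divisor on a smooth projective surface. Let $\rho$ be the profile of $\Delta(L)$, and suppose $\epsilon=\max\rho$ is less than $\mu$. Then the right derivative of $\rho$ at $\epsilon$ is either $0$ or at most $-1$.
\end{proposition}

\begin{proof}
Blow up a very general point, and let $D_t=\pi^*L-tE$. By Zariski decomposition, a big class on a surface is nef if and only if its volume equals its self-intersection. By \eqref{eq:V} and Example \ref{ex:plane}, the class $D_t$ for $0\leq t<\mu$ is therefore nef precisely when $t\leq\epsilon$. So $D=D_\epsilon$ is big and nef, but not ample.

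Let $C_1,\ldots,C_r$ be the irreducible curves with $D\cdot C_i=0$. There is at least one by Nakai's criterion. By the Hodge index theorem they are finite in number, with negative definite intersection matrix. None of them is $E$, as $D\cdot E=\epsilon$. Since $L$ is ample, each $m_i=C_i\cdot E$ is positive. The inequality of Ein and Lazarsfeld gives $C_i^2\geq-m_i$.

Let $N=\sum a_iC_i$ be defined by $N\cdot C_i=-m_i$ for all $i$. It is effective, since the intersection matrix is negative definite with nonnegative entries off the diagonal. For small $\delta>0$ the class $D-\delta(E+N)$ is nef. Indeed, write $D$ as an ample class plus an effective divisor. For small $\delta$ only the finitely many components of this divisor need to be checked. Each of them either has positive degree on $D$, or is some $C_i$, where the degree is zero.

Hence $D-\delta(E+N)$ is the positive part of $D_{\epsilon+\delta}$, and
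\[ \vol(D_{\epsilon+\delta})=D^2-2\delta\epsilon+\delta^2(N\cdot E-1). \]
By \eqref{eq:V} the right derivative of $\rho$ at $\epsilon$ is $1-N\cdot E$.

Put $Z=\sum C_i$ and $m=\sum m_i$. Then $N^2=-N\cdot E$, $N\cdot Z=-m$ and $Z^2\geq-m$. So
\[ 0\geq(N-Z)^2=-N\cdot E+2m+Z^2\geq-N\cdot E+m. \]
If $m\geq2$, the derivative is at most $-1$. If $m=1$, then $r=1$ and $C_1^2=-1$. So $N=C_1$, and the derivative is $0$.
\end{proof}

\begin{example}
The triangle $\Sigma(3,1)$ is the generic body of the hyperplane class on the cone over the twisted cubic, by Corollary \ref{cor:toric}. Its profile has slope $-1/2$ on $[1,3]$. So it is not the generic body of any ample $\QQ$-divisor on a smooth surface. The same obstruction applies to $\Sigma(w_1,w_2)$ whenever $w_1>2w_2$.
\end{example}

\begin{problem}
Which Borel-fixed rational polytopes are exactly the bodies of ample divisors on smooth varieties?
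\end{problem}

\appendix

\section{Generic value sets}\label{app}

We prove that the generic value sets exist and are stable under moves. The argument is a variant of the classical ones for generic initial ideals, \cite[Section 15.9]{Ei}, and for orders of linear series on curves, \cite{SV}. Since a move transfers a whole coordinate, the only binomial coefficient that must be nonzero equals $1$. The characteristic therefore plays no role.

Let $f_1,\ldots,f_r$ be a basis of $W$. Any smooth point has a neighborhood $U$ on which the line bundle is trivial, with an \'etale map $u:U\to\Aff^n$. For $x\in U$ and $g\in GL_n$ define local parameters $z$ at $x$ by $u-u(x)=gz$. Let $J_\alpha(x,g)\in k^r$ be the vector of coefficients of $z^\alpha$ in $f_1,\ldots,f_r$. Its entries are regular functions on $U\times GL_n$. Put $J_\alpha=0$ if $\alpha$ has a negative entry. By linear algebra,
\begin{equation}\label{eq:span}
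\alpha\in\nu_z(W\setminus\{0\})\iff J_\alpha\text{ is not in the span of the } J_\beta\text{ with }\beta\prec\alpha.
\end{equation}

So the value set is determined by the ranks of the finite families $\{J_\beta\mid\beta\in\ZZ^n_{\geq0},\ \beta\preceq\alpha\}$. These ranks are lower semicontinuous in $(x,g)$, and at any given $(x,g)$ they equal $r$ for large $\alpha$. Hence they are all maximal on a dense open subset of $U\times GL_n$. The same holds on $\{x\}\times GL_n$ for each fixed $x$. This proves that $A_x(W)$ and $A(W)$ exist.

\begin{proof}[Proof of Proposition \ref{pro:stable}]
Fix $0\leq i<j\leq n$. Let $A=A(W)$ if $i=0$, and $A=A_x(W)$ if $i\geq1$. Since $A(W)=A_x(W)$ for general $x$, it is enough to show $\tau_{ij}(A)\subseteq A$. We first regard the $J_\beta$ as vectors over a function field $F$, with Hasse derivatives $\partial^{(s)}$.

\medskip
\noindent i) Let $i=0$. Fix a general $g$, and replace $u$ by $g^{-1}u$. Let $F=k(X)$, and let $\partial^{(s)}$ be the $s$'th Hasse derivative with respect to $u_j$. The entries of $J_\beta$ are the Hasse derivatives of order $\beta$ of $f_1,\ldots,f_r$.

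\medskip
\noindent ii) Let $i\geq1$. Fix general parameters $z$ at $x$, and substitute $z_j+\lambda z_i$ for $z_j$ in the expansions. The vectors $J_\beta$ become polynomial in $\lambda$. Let $F=k(\lambda)$, and let $\partial^{(s)}$ be the $s$'th Hasse derivative with respect to $\lambda$.

\medskip
In both cases $A$ is described by \eqref{eq:span}, with spans taken over $F$. Moreover
\[ \partial^{(s)}J_\beta=\binom{\beta_j+s}{s}J_{\beta+s(e_j-e_i)}. \]
In case i this is the composition rule for Hasse derivatives. In case ii it follows from \eqref{eq:subst}, since the substitutions for $\lambda$ and $\lambda'$ compose to the one for $\lambda+\lambda'$.

Let $\alpha\in A$, and put $a=\alpha_j$ and $\gamma=\tau_{ij}(\alpha)$. Suppose $\gamma\notin A$. Then
\[ J_\gamma=\sum_{\beta\prec\gamma}c_\beta J_\beta,\qquad c_\beta\in F. \]
Apply $\partial^{(a)}$. Since $\gamma_j=0$, the left side becomes $J_\alpha$. By the Leibniz rule the right side becomes an $F$-linear combination of vectors $J_{\beta+s(e_j-e_i)}$, with $\beta\prec\gamma$ and $0\leq s\leq a$. By \eqref{eq:order},
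\[ \beta+s(e_j-e_i)\prec\gamma+a(e_j-e_i)=\alpha. \]
This contradicts $\alpha\in A$.
\end{proof}

\end{document}
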